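\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\DoFu}{\mathsf{DoF}_{\mathrm{u}}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{The Interference Penalty of Uncoded Transmitter Caching Is
Inversely Proportional to the Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
    Base stations that cache overlapping content can cooperate, and
    cooperation reduces interference. We ask how much overlap is needed in the
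    $K$-user cache-aided interference channel of Maddah-Ali and Niesen, who
    treated three users and left larger networks open. If each bit is stored
    at a fixed number $t$ of transmitters, the schemes published since then
    achieve only about $K/2$ degrees of freedom in a large network, which is
    what can be achieved with no overlap at all.

    We show that the uncoded placement of Maddah-Ali and Niesen achieves
    $K/(1+1/t-1/K)$ degrees of freedom for every $K$, every $t$, and almost
    all time-invariant channels. Each user thus obtains at least a fraction
    $t/(t+1)$ of its interference-free rate at high signal-to-noise ratio,
    whatever the size of the network. For $K=3$ the formula returns the three
    known corner points. The excess delivery time $1/t-1/K$ is optimal within
    a factor $e$ among all uncoded placements and, in the limit of a large
    library, within a factor $4$ among all placements. In the proposed scheme,
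    receivers decode polynomials in the channel gains and then differentiate
    them. This lets a transmitter repair the zero-forcing errors of all the
    others by sending a summary of those errors, and an identity from exterior
    algebra makes the summary short.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The two extremes of cooperation in a wireless network with $K$ transmitters
and $K$ receivers are well understood. If every transmitter knows every
message, zero forcing achieves $K$ degrees of freedom. If no two transmitters
share any information, interference alignment achieves about $K/2$, and this
cannot be improved~\cite{cadambe09,motahari14}. Caching moves the network from
the second extreme toward the first at a price paid in storage. The question is
how many copies of the content it takes to recover most of the missing half.

Maddah-Ali and Niesen~\cite{mn18} formalized this question as the cache-aided
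interference channel. In their placement, each file is split into subfiles
indexed by the sets of $t$ transmitters, and each subfile is stored at the
transmitters in its index set. For $K=3$ and $t=1,2,3$ they achieved $9/5$,
$18/7$, and $3$ degrees of freedom. They asked how to combine the gains of zero
forcing and alignment with more transmitters. The obstacle is that the
$\binom{K}{t}$ cooperating sets all use the same $K^2$ channel gains. After
zero forcing, their effective gains are algebraically dependent, and the usual
alignment constructions break down.

This paper gives a delivery scheme for the same placement and for all $K$ and
$t$. Its delivery time exceeds that of full cooperation by a fraction
\begin{equation*}
    \frac{1}{t}-\frac{1}{K},
\end{equation*}
which we call the \emph{interference penalty}. Two copies of each bit therefore
give at least $2K/3$ degrees of freedom, and nine copies give at least $9K/10$,
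for every $K$. We also show that no uncoded placement, with any delivery
scheme, reduces this penalty by more than a factor $e$. The scheme has three
ingredients.

\begin{itemize}
    \item \emph{Polynomial Signaling:} Channel inputs are integer polynomials
        evaluated at the channel gains. Each receiver recovers its noiseless
        output as a formal polynomial.

    \item \emph{Differentiation:} Receivers differentiate these polynomials
        with respect to the channel gains. By the product rule, this makes the
        signals sent in some time slots reappear in other time slots through
        linear maps of our choice, which may differ from receiver to receiver.

    \item \emph{Structured Zero-Forcing Errors:} A transmitter that cannot
        compute its zero-forcing signal sends a substitute. The substitutes are
        chosen so that the resulting errors form an alternating tensor. This
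        tensor has few distinct entries, so all errors can be repaired by
        differentiation at a small cost in time.
\end{itemize}

No algebraic independence of effective channel gains is needed. Decodability
follows from a single polynomial identity.

\subsection{Related Work}

We state earlier results for $K$ transmitters, $K$ receivers, and no receiver
caches. One-shot zero forcing achieves $t$ degrees of
freedom~\cite{naderializadeh17}, and alignment alone achieves
$K^2/(2K-1)$~\cite{hachem18}. Xu, Tao, and Liu~\cite{xu17} combined the two
and, in particular, extended the point $18/7$ to the case $t=K-1$ for all $K$.
For $1<t<K-1$, the best published result we know is that of Girgis, Ercetin,
Nafie, and ElBatt~\cite{girgis17}, who achieve $K^2/(2K-t)$ over time-varying
channels. This corresponds to a penalty of $1-t/K$, which is exactly $t$ times
ours. The optimality guarantee in~\cite{xu17,girgis17} is a factor of $2$ in
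degrees of freedom.

On the converse side, Sengupta, Tandon, and Simeone~\cite{sengupta17} derived a
cut-set bound for placements that do not code across files. Girgis et
al.~\cite{girgis17,girgis18} sharpened it for uncoded placement. Our converse
is an evaluation of these bounds, with a standard averaging step to allow
coding across files. We include the proofs for completeness. Our contribution
is to show that the order of the penalty in these bounds can be attained.

Cooperation among a bounded number of transmitters has also been studied with
each message assigned as a whole to one set of transmitters. In that model,
sets of size two do not raise the asymptotic per-user degrees of freedom above
$1/2$~\cite{elgamal14}. Our result shows that spreading each message over all
pairs raises it to at least $2/3$.

Our tools have several sources. Polynomial signaling is real interference
alignment~\cite{motahari14,maddah10}, used as in Niesen and
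Whiting~\cite{niesen12} to decode every coefficient of the received signal. The
differentiation step can be viewed as an infinitesimal version of ergodic
interference alignment~\cite{nazer12}, in which outputs at two matched channel
states are combined. The exterior algebra identity is classical. Related
structures appear in distributed storage, namely the symmetric matrices of
product-matrix codes~\cite{rashmi11} and the exterior powers underlying
determinant codes~\cite{elyasi16,duursma20}.

\subsection{Organization}

Section~\ref{sec:problem} recalls the model. Section~\ref{sec:main} states the
results and explains the scheme for two copies. Sections~\ref{sec:proofs}
and~\ref{sec:converse} prove achievability and the converse, and
Section~\ref{sec:discussion} discusses what remains open. The appendix treats
unequal numbers of transmitters and receivers.

\section{Problem Formulation}
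\label{sec:problem}

We use the model of~\cite{mn18}. Write $[K]\defeq\{1,\dots,K\}$, and take
logarithms to base two. There are $K\geq 2$ transmitters and $K$ receivers,
each with one antenna. In each channel use, receiver $j$ observes
\begin{equation*}
    Y_j=\sum_{k=1}^K h_{jk}X_k+\xi_j,
\end{equation*}
where $X_k$ is the input of transmitter $k$ and the noise samples $\xi_j$ are
independent standard complex Gaussians. The matrix
$H=(h_{jk})\in\C^{K\times K}$ does not change over time.

The library consists of $N$ independent files $W_1,\dots,W_N$ of $F$ uniform
bits each. In the \emph{placement phase}, transmitter $k$ stores a function
$V_k$ of the library of size at most $\mu NF$ bits, where $\mu$ is the
\emph{normalized cache size}. The placement depends neither on the demands nor
on $H$. It is \emph{uncoded} if each $V_k$ is a fixed subset of the $NF$
library bits.

In the \emph{delivery phase}, receiver $j$ requests the file $W_{d_j}$, and all
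nodes learn $H$ and $d=(d_1,\dots,d_K)\in[N]^K$. Transmitter $k$ maps
$(V_k,d,H)$ to a codeword of length $T$ and average power at most $P$. Receiver
$j$ estimates $W_{d_j}$ from $d$, $H$, and its $T$ channel outputs. The sum
rate is $KF/T$, and the error probability is the maximum over all demands and
receivers.

A rate is achievable if there are schemes of at least that rate with
arbitrarily large $F$ and vanishing error probability. With $C(\mu,P)$ the
supremum of achievable rates, the \emph{sum degrees of freedom} are
\begin{equation*}
    \DoF(\mu)\defeq\liminf_{P\to\infty}\frac{C(\mu,P)}{\log P}.
\end{equation*}
We write $\DoFu(\mu)$ for the same quantity when the placement must be uncoded.
The delivery is unrestricted in both cases, and $\DoFu(\mu)\leq\DoF(\mu)$. The
range of interest is $1/K\leq\mu\leq 1$.

\begin{remark}[\emph{Interference Penalty}]
    The ratio $K/\DoF(\mu)$ is the delivery time relative to that of $K$
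    interference-free links, known as the normalized delivery
    time~\cite{sengupta17}. The interference penalty is $K/\DoF(\mu)-1$. For
    $N\geq K$ and almost all $H$, the delivery time lies between $1$ and $2$,
    so determining it within a constant factor says little about the value of
    storage. Determining the penalty within a constant factor says how fast
    interference disappears as storage grows.
\end{remark}

\section{Main Results}
\label{sec:main}

Let $p(\mu)$ be the function on $[1/K,1]$ that takes the values
\begin{equation}
    \label{eq:p}
    p(t/K)\defeq\frac{1}{t}-\frac{1}{K},\qquad t\in[K],
\end{equation}
and is linear between these corner points.

\begin{theorem}
    \label{thm:ach}
    For every $K\geq 2$, every $N\geq 1$, and almost all
    $H\in\C^{K\times K}$,
    \begin{equation*}
        \frac{1}{\DoF(\mu)}\leq\frac{1}{\DoFu(\mu)}\leq\frac{1+p(\mu)}{K}
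        \qquad\text{for all } 1/K\leq\mu\leq 1.
    \end{equation*}
    In particular, for $t\in[K]$,
    \begin{equation*}
        \DoFu(t/K)\geq\frac{K^2t}{Kt+K-t}>\frac{t}{t+1}\,K.
    \end{equation*}
\end{theorem}

For $K=3$, this is the main theorem of~\cite{mn18}. For general $K$, the cases
$t=1$, $t=K-1$, and $t=K$ recover the X channel~\cite{cadambe09,motahari14},
the point found in~\cite{xu17}, and zero forcing. The next theorem shows that
$p(\mu)$ has the correct order over the whole range.

\begin{theorem}
    \label{thm:conv}
    Let $N\geq K$, and suppose that every square submatrix of $H$ is
    invertible, as is the case for almost all $H$. For $1/K\leq\mu\leq 1$,
    \begin{equation}
        \label{eq:conv_uncoded}
        \frac{1}{\DoFu(\mu)}\geq\frac{1+p(\mu)/e}{K}.
    \end{equation}
    Moreover, with $\mu'\defeq\mu N/(N-K+1)$,
    \begin{equation}
        \label{eq:conv_coded}
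        \frac{1}{\DoF(\mu)}\geq\frac{1}{K}
        \Bigl(1+\frac{1-\mu'}{4K\mu'}\Bigr).
    \end{equation}
\end{theorem}

The optimal penalty under uncoded placement therefore lies between $p(\mu)/e$
and $p(\mu)$ for all $K$ and $\mu$. At the corner points we have
$p(\mu)=(1-\mu)/(K\mu)$. By~\eqref{eq:conv_coded}, arbitrary coding within and
across files can reduce the penalty there by at most a factor $4$ as
$N\to\infty$. Table~\ref{tab:comparison} gives a numerical comparison. For $50$
users, two copies now achieve more than $25$ copies did in~\cite{girgis17}.

\begin{table}[htbp]
    \centering
    \caption{Sum degrees of freedom for $K=50$ and $\mu=t/K$.}
    \label{tab:comparison}
    \begin{tabular}{lcccc}
        \hline
        Number of copies $t$ & 2 & 5 & 10 & 25 \\
        \hline
        Achieved in~\cite{girgis17} & 25.5 & 26.3 & 27.8 & 33.3 \\
        Achieved in Theorem~\ref{thm:ach} & 33.8 & 42.4 & 46.3 & 49.0 \\
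        Upper bound~\eqref{eq:conv_uncoded} for uncoded placement
            & 42.5 & 46.9 & 48.6 & 49.6 \\
        \hline
    \end{tabular}
\end{table}

The scheme extends to $K_t$ transmitters and $K_r$ receivers, with the sum rate
defined as $K_rF/T$. The following theorem is proved in the appendix.

\begin{theorem}
    \label{thm:rect}
    Let $\kappa\defeq\min\{K_t,K_r\}$ and $t\in[\kappa]$. For every $N$ and
    almost all $H\in\C^{K_r\times K_t}$,
    \begin{equation*}
        \frac{1}{\DoFu(\mu)}\leq\frac{1}{\kappa}+\frac{\kappa-t}{tK_tK_r}
        \qquad\text{at}\qquad
        \mu=\frac{1}{K_t}+\frac{t-1}{\max\{K_t,K_r\}}.
    \end{equation*}
\end{theorem}

The rest of this section outlines the proof of Theorem~\ref{thm:ach}.

\subsection{Differentiating the Channel Output}
\label{sec:main_diff}

Replace each gain $h_{jk}$ by an indeterminate $z_{jk}$. Real interference
alignment lets us treat one time slot as a noiseless channel in which
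transmitter $k$ sends an integer polynomial $f_k$ and receiver $j$ obtains the
polynomial $y_j=\sum_k z_{jk}f_k$. Since the receiver knows $y_j$ as a
polynomial, it can compute
\begin{equation*}
    \frac{\partial y_j}{\partial z_{i\ell}}
    =\delta_{ij}f_\ell+\sum_{k}z_{jk}\frac{\partial f_k}{\partial z_{i\ell}},
\end{equation*}
where $\delta_{ij}$ is one if $i=j$ and zero otherwise.

The last sum has the form of a channel output. Suppose that in another slot,
which is already in use, each transmitter $k$ subtracts
$\partial f_k/\partial z_{i\ell}$ from its input, and each receiver $j$ adds
$\partial y_j/\partial z_{i\ell}$ to its output. The net effect is that
$f_\ell$ is added to that slot at receiver $i$ and at no other receiver.

This can be repeated in as many slots, and with as many coefficients, as we
like. Once a signal $f_\ell$ has been sent, it can thus be reused for any
number of corrections at no further cost in time. Moreover, all $K$
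transmitters send their signals $f_1,\dots,f_K$ in the same slot.

\subsection{Corner Point at $\mu=2/K$}
\label{sec:main_two}

Each pair of transmitters shares one subfile of every file. We split this
subfile into two parts and make each transmitter of the pair the \emph{leader}
of one part. Fix a leader $\ell$. For $k\neq\ell$, let $w_{jk}$ denote the part
that is wanted by receiver $j$, led by $\ell$, and also stored at $k$.

Let $\Delta$ be the determinant of the matrix $(z_{jk})$, and let $(g_{mj})$ be
its adjugate. To deliver $w_{1k},\dots,w_{Kk}$ in one slot by zero forcing,
transmitter $m$ would have to send
\begin{equation*}
    v_{mk}\defeq\sum_{j}g_{mj}w_{jk}.
\end{equation*}
The leader knows all of these signals and sends $v_{\ell k}$ as required. A
transmitter $m\notin\{k,\ell\}$ does not know $v_{mk}$. It does know the
transposed entry $v_{km}$, so we let every $m\neq\ell$ send $v_{km}$. Receiver
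$i$ then obtains
\begin{equation*}
    z_{i\ell}v_{\ell k}+\sum_{m\neq\ell}z_{im}v_{km}
    =\Delta w_{ik}-\sum_{m\neq\ell}z_{im}(v_{mk}-v_{km}).
\end{equation*}

The errors $v_{mk}-v_{km}$ form an antisymmetric matrix of size $K-1$. It is
described by $\binom{K-1}{2}$ entries, all known to the leader. The $K$ leaders
send these entries simultaneously in $\binom{K-1}{2}$ extra slots, and
differentiation removes all the errors. Each receiver gets $K(K-1)$ parts in
$K(K-1)+\binom{K-1}{2}$ slots, so the penalty is $1/2-1/K$.

\subsection{Corner Points at $\mu=t/K$}

With $t$ copies, each transmitter leads $\binom{K-1}{t-1}$ parts of every file.
The antisymmetric error matrix becomes an alternating tensor of order $t$ in
dimension $K-1$, which has $\binom{K-1}{t}$ entries. The penalty is therefore
\begin{equation}
    \label{eq:ratio}
    \frac{\binom{K-1}{t}}{K\binom{K-1}{t-1}}=\frac{K-t}{Kt}=p(t/K).
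\end{equation}

\section{Proof of Achievability}
\label{sec:proofs}

\subsection{Preliminaries}
\label{sec:prelim}

This subsection reduces the problem to algebra and establishes the
differentiation step. For use in the appendix, we allow $K_t$ transmitters and
$K_r$ receivers. Let $\mc{R}$ be the ring of integer polynomials in the
$\nu\defeq K_tK_r$ indeterminates $z_{jk}$. For $q\in\mc{R}$, let $\norm{q}$ be
the largest absolute value of a coefficient of $q$, and let $q(H)$ be its value
at $z_{jk}=h_{jk}$.

The only deep result we use is the following consequence
of~\cite[Theorem~1.1]{kleinbock02}, which also underlies~\cite{mn18}.

\begin{theorem}[Kleinbock]
    \label{thm:kleinbock}
    Let $\varphi_1,\dots,\varphi_{n-1}$ be analytic functions on $\C^\nu$ such
    that $1,\varphi_1,\dots,\varphi_{n-1}$ are linearly independent over $\R$.
    For almost all $h\in\C^\nu$ and every $\zeta>(n-2)/2$, the inequality
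    \begin{equation*}
        \Bigl\lvert q_0+\sum_{i=1}^{n-1}q_i\varphi_i(h)\Bigr\rvert
        \leq\Bigl(\max_{i\geq 1}\abs{q_i}\Bigr)^{-\zeta}
    \end{equation*}
    has only finitely many integer solutions with $(q_1,\dots,q_{n-1})\neq 0$.
\end{theorem}

Fix $L'\geq 2$, and apply the theorem with $\zeta=(n-1)/2$ to the $n=(L')^\nu$
monomials of degree less than $L'$ in each indeterminate. Almost every $H$ is a
root of no nonzero element of $\mc{R}$, so the finitely many exceptions can be
absorbed into a constant. Hence, for almost all $H$ and every $L'\geq 2$, there
is a $c_0>0$ such that
\begin{equation}
    \label{eq:dioph}
    \abs{q(H)}\geq c_0\norm{q}^{-(n-1)/2}
\end{equation}
for all nonzero $q\in\mc{R}$ of degree less than $L'$ in each indeterminate.

\begin{definition}
    \label{def:poly}
    A \emph{polynomial scheme} with $B$ parts and $U$ slots assigns a set
    $\mc{S}_\beta$ of transmitters to each $\beta\in[B]$. Given message
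    polynomials $w_{j\beta}\in\mc{R}$ for $j\in[K_r]$ and $\beta\in[B]$,
    transmitter $k$ forms a vector $\mathbf{X}_k\in\mc{R}^U$. Each entry of
    $\mathbf{X}_k$ is a fixed $\mc{R}$-linear combination of the polynomials
    $w_{j\beta}$ with $k\in\mc{S}_\beta$ and of their first partial
    derivatives. We require that, for every $j$, the vector
    \begin{equation*}
        \mathbf{Y}_j\defeq\sum_k z_{jk}\mathbf{X}_k
    \end{equation*}
    determine $w_{j1},\dots,w_{jB}$, whatever the message polynomials are.
\end{definition}

\begin{lemma}
    \label{lem:poly}
    Suppose there is a polynomial scheme with $B$ parts and $U$ slots in which
    each transmitter belongs to at most $\mu B$ of the sets $\mc{S}_\beta$.
    Then $\DoFu(\mu)\geq K_rB/U$ for every $N$ and every $H$
    satisfying~\eqref{eq:dioph}.
\end{lemma}

\begin{IEEEproof}
    Split each file into $B$ equal parts, and store part $\beta$ at the
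    transmitters in $\mc{S}_\beta$. This placement is uncoded, meets the cache
    constraint, and does not depend on $d$ or $H$.

    \emph{Modulation.} Fix $L\geq 2$. For an integer $Q$, let $\mc{W}$ be the
    set of polynomials of degree less than $L$ in each indeterminate and with
    coefficients in $\{0,\dots,Q-1\}$. Then $\log\abs{\mc{W}}=L^\nu\log Q$.
    Below, $c_1,c_2,c_3$ are positive constants that may depend on the scheme,
    $L$, and $H$, but not on $Q$ or $P$.

    Suppose all message polynomials lie in $\mc{W}$. Differentiation does not
    raise degrees and multiplies coefficients by at most $L$. Hence there is an
    integer $L_0\geq 0$, depending only on the scheme, such that every entry
    $q$ of every $\mathbf{X}_k$ and $\mathbf{Y}_j$ has degree less than $L+L_0$
    in each indeterminate and satisfies $\norm{q}\leq c_1Q$. It follows that
    $\abs{q(H)}\leq c_2Q$. Set
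    \begin{equation*}
        n\defeq(L+L_0)^\nu,\qquad
        Q\defeq\lfloor P^{1/(n+2)}\rfloor,\qquad
        \Gamma\defeq\frac{\sqrt{P}}{c_2Q}.
    \end{equation*}
    In one \emph{round} of $U$ channel uses, transmitter $k$ sends
    $\Gamma\mathbf{X}_k(H)$, which satisfies the power constraint. Receiver $j$
    observes $\Gamma\mathbf{Y}_j(H)$ plus noise. By~\eqref{eq:dioph}, two
    distinct candidates for an entry of $\mathbf{Y}_j$ produce noiseless
    outputs at distance at least
    \begin{equation*}
        \Gamma c_0(2c_1Q)^{-(n-1)/2}
        =c_3\sqrt{P}\,Q^{-(n+1)/2}\geq c_3\sqrt{Q}.
    \end{equation*}
    Call a round \emph{good} if all of its $K_rU$ noise samples have magnitude
    less than $c_3\sqrt{Q}/2$. In a good round, every receiver $j$ recovers the
    polynomial vector $\mathbf{Y}_j$ and hence its message polynomials. Rounds
    fail to be good independently, with a probability $\eta>0$ that does not
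    depend on the messages and tends to zero as $P\to\infty$.

    \emph{Outer code.} Fix $P$ large enough that
    $(1-4\eta)\log\abs{\mc{W}}>1$. A Hamming ball of radius $4\eta r$ in
    $\mc{W}^r$ has at most $2^r\abs{\mc{W}}^{4\eta r}$ elements. Greedy
    selection thus gives a code in $\mc{W}^r$ with minimum distance greater
    than $4\eta r$ and at least $2^{-r}\abs{\mc{W}}^{(1-4\eta)r}$ codewords.
    Let each file part have
    \begin{equation*}
        \bigl\lfloor r\bigl((1-4\eta)L^\nu\log Q-1\bigr)\bigr\rfloor
    \end{equation*}
    bits. Every transmitter in $\mc{S}_\beta$ maps part $\beta$ of $W_{d_j}$ to
    the same codeword, whose $r$ symbols serve as $w_{j\beta}$ in $r$
    successive rounds. With probability tending to one as $r\to\infty$, at most
    $2\eta r$ rounds are not good, and then all receivers decode correctly.
    This holds for all file contents and all demands, including repeated ones.

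    The sum rate tends to $K_rB\bigl((1-4\eta)L^\nu\log Q-1\bigr)/U$. Dividing
    by $\log P$ and letting $P\to\infty$ gives
    \begin{equation*}
        \DoFu(\mu)\geq\frac{K_rB}{U}\cdot\frac{L^\nu}{(L+L_0)^\nu+2}.
    \end{equation*}
    Letting $L\to\infty$ completes the proof.
\end{IEEEproof}

The next lemma is the general form of the observation in
Section~\ref{sec:main_diff}.

\begin{lemma}
    \label{lem:diff}
    Fix a matrix $\Phi_{jk}\in\mc{R}^{B\times b}$ for each receiver $j$ and
    transmitter $k$. Define $D\colon\mc{R}^b\to\mc{R}^B$ by
    \begin{equation*}
        Df\defeq\sum_{j,k}\Phi_{jk}\frac{\partial f}{\partial z_{jk}},
    \end{equation*}
    where derivatives are taken entry by entry. Suppose each transmitter $k$
    holds $f_k\in\mc{R}^b$ and $x_k\in\mc{R}^B$ and sends
    $\mathbf{X}_k=(f_k,\,x_k-Df_k)$ in $b+B$ slots. Then receiver $i$ can
    compute
    \begin{equation}
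        \label{eq:diff}
        \sum_k z_{ik}x_k+\sum_k\Phi_{ik}f_k
    \end{equation}
    from $\mathbf{Y}_i$.
\end{lemma}

\begin{IEEEproof}
    Write $\mathbf{Y}_i=(y,y')$ with $y=\sum_kz_{ik}f_k$ and
    $y'=\sum_kz_{ik}(x_k-Df_k)$. By the product rule,
    $D(z_{ik}f_k)=\Phi_{ik}f_k+z_{ik}Df_k$. Summing over $k$ shows that
    $y'+Dy$ equals~\eqref{eq:diff}.
\end{IEEEproof}

We call $f_k$ the \emph{summary} of transmitter $k$. If $f_k$ and $x_k$ are
$\mc{R}$-linear in the message polynomials available to transmitter $k$, then
$\mathbf{X}_k$ has the form required by Definition~\ref{def:poly}.

\subsection{An Identity from Exterior Algebra}

We return to $K_t=K_r=K$. Let $\Lambda^s$ be the set of formal $\mc{R}$-linear
combinations of symbols $e_{\mc{S}}$, where $\mc{S}\subseteq[K]$ and
$\abs{\mc{S}}=s$. In particular, $\Lambda^{K+1}=\{0\}$. Put
$\sigma(k,\mc{S})\defeq(-1)^{\abs{\{m\in\mc{S}:\,m<k\}}}$. For $k\in[K]$,
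define $\mc{R}$-linear maps that insert and delete the index $k$:
\begin{equation*}
    \varepsilon_ke_{\mc{S}}\defeq
    \begin{cases}
        \sigma(k,\mc{S})\,e_{\mc{S}\cup\{k\}}, & k\notin\mc{S},\\
        0, & k\in\mc{S},
    \end{cases}
    \qquad
    \iota_ke_{\mc{S}}\defeq
    \begin{cases}
        \sigma(k,\mc{S})\,e_{\mc{S}\setminus\{k\}}, & k\in\mc{S},\\
        0, & k\notin\mc{S}.
    \end{cases}
\end{equation*}
These are the usual exterior product and contraction. The vector $\iota_kw$
depends only on the coordinates of $w$ whose index set contains $k$, which is
what ties these maps to the placement.

As before, let $\Delta$ and $(g_{kj})$ be the determinant and the adjugate of
$(z_{jk})$. Then $g_{kj}\in\mc{R}$ and
$\sum_kz_{ik}g_{kj}=\delta_{ij}\Delta$. Define
\begin{equation*}
    C_i\defeq\sum_kz_{ik}\iota_k,\qquad
    E_j\defeq\sum_mg_{mj}\varepsilon_m.
\end{equation*}

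\begin{lemma}
    \label{lem:ext}
    For all $i,j,t\in[K]$ and $w\in\Lambda^t$,
    \begin{equation*}
        C_iE_jw+E_jC_iw=\delta_{ij}\Delta w.
    \end{equation*}
\end{lemma}

\begin{IEEEproof}
    We first check that
    \begin{equation}
        \label{eq:anti}
        \iota_k\varepsilon_me_{\mc{S}}+\varepsilon_m\iota_ke_{\mc{S}}
        =\delta_{km}e_{\mc{S}}.
    \end{equation}
    If $k=m$, exactly one of the two terms is nonzero, and it equals
    $e_{\mc{S}}$. If $k\neq m$, both terms vanish unless $k\in\mc{S}$ and
    $m\notin\mc{S}$. In that case each is a multiple of
    $\sigma(k,\mc{S})\sigma(m,\mc{S})\,e_{(\mc{S}\cup\{m\})\setminus\{k\}}$.
    The multiplier of the first term is $-1$ if $m<k$ and $1$ otherwise, and
    that of the second is $-1$ if $k<m$ and $1$ otherwise. The terms therefore
    cancel. Multiplying~\eqref{eq:anti} by $z_{ik}g_{mj}$ and summing over $k$
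    and $m$ proves the lemma.
\end{IEEEproof}

\subsection{Achievable Scheme}
\label{sec:scheme}

Fix $t\in[K]$, and set
\begin{equation*}
    a\defeq\binom{K-1}{t-1},\qquad b\defeq\binom{K-1}{t}.
\end{equation*}
Let $\Lambda^s_\ell\subseteq\Lambda^s$ be spanned by the $e_{\mc{S}}$ with
$\ell\in\mc{S}$. By ordering these basis elements, we identify
$\Lambda^t_\ell$ with $\mc{R}^a$ and $\Lambda^{t+1}_\ell$ with $\mc{R}^b$. Let
$\pi_\ell\colon\Lambda^t\to\Lambda^t_\ell$ be the map that discards the
coordinates with $\ell\notin\mc{S}$.

\emph{Placement.} The parts of a file are indexed by the pairs $(\mc{S},\ell)$
with $\abs{\mc{S}}=t$ and $\ell\in\mc{S}$. Part $(\mc{S},\ell)$ is stored at
the transmitters in $\mc{S}$, and $\ell$ is its leader. There are $B=Ka$ parts,
and by symmetry each transmitter stores a fraction $t/K$ of them. This is the
placement of~\cite{mn18,mn14}, with each subfile split into $t$ parts.

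Let $w^\ell_{j,\mc{S}}$ be the message polynomial of part $(\mc{S},\ell)$ for
receiver $j$, and collect the polynomials with a common leader in
\begin{equation*}
    w_j^\ell\defeq\sum_{\mc{S}\ni\ell}w^\ell_{j,\mc{S}}\,e_{\mc{S}}
    \in\Lambda^t_\ell.
\end{equation*}
Transmitter $\ell$ knows all of $w_j^\ell$, and every transmitter $k$ knows
$\iota_kw_j^\ell$.

\emph{Transmission.} The summary of transmitter $\ell$ is
\begin{equation}
    \label{eq:f}
    f_\ell\defeq\sum_jE_jw_j^\ell.
\end{equation}
It lies in $\Lambda^{t+1}_\ell=\mc{R}^b$, because inserting an index does not
remove $\ell$. In addition, each transmitter $k$ computes, for every leader
$\ell$,
\begin{equation}
    \label{eq:x}
    x_k^\ell\defeq\pi_\ell\sum_jE_j\iota_kw_j^\ell\in\mc{R}^a,
\end{equation}
and stacks these $K$ blocks into
$x_k\defeq(x_k^1,\dots,x_k^K)\in\mc{R}^B$. Both $f_k$ and $x_k$ are
$\mc{R}$-linear in the message polynomials available to transmitter $k$.

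Let $\Phi_{i\ell}\in\mc{R}^{B\times b}$ be the matrix that maps
$f\in\Lambda^{t+1}_\ell$ to the vector whose block $\ell$ is $\pi_\ell C_if$
and whose other blocks are zero. The transmitters send the signals of
Lemma~\ref{lem:diff} for these matrices, using $U=Ka+b$ slots.

\emph{Decoding.} Receiver $i$ computes the vector~\eqref{eq:diff}. By
\eqref{eq:f}, \eqref{eq:x}, and Lemma~\ref{lem:ext}, block $\ell$ of this
vector is
\begin{align}
    \sum_kz_{ik}x_k^\ell+\pi_\ell C_if_\ell
    &=\pi_\ell\sum_j\bigl(E_jC_iw_j^\ell+C_iE_jw_j^\ell\bigr)\notag\\
    &=\Delta\,\pi_\ell w_i^\ell=\Delta\,w_i^\ell.
    \label{eq:decode}
\end{align}
Since $\Delta$ is a nonzero element of the integral domain $\mc{R}$, this
determines $w_i^\ell$. Receiver $i$ thus recovers all of its $B$ message
polynomials.

We have constructed a polynomial scheme with normalized cache size $t/K$ and,
by~\eqref{eq:ratio}, with $U/B=1+p(t/K)$.

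\emph{Intermediate cache sizes.} Running several polynomial schemes on disjoint
parts and disjoint slots gives another polynomial scheme. Its cache size and
its ratio $U/B$ are the averages of those of the components, weighted by their
numbers of parts. Combining copies of the schemes for $t$ and $t+1$ therefore
gives $U/B=1+p(\mu)$ at every rational $\mu\in[t/K,(t+1)/K]$.
Lemma~\ref{lem:poly} now proves Theorem~\ref{thm:ach} for rational $\mu$. For
irrational $\mu$, approximate from below and use that $\DoFu$ is nondecreasing
and $p$ is continuous. \hfill\IEEEQED

\section{Proof of the Converse}
\label{sec:converse}

\subsection{The Cut-Set Inequality}

The following lemma is the argument of~\cite{sengupta17,girgis18}, stated for
arbitrary placements. We write $\Ent$ for entropy. In this section, $Y_j$ and
$\xi_j$ denote whole sequences of length $T$.

\begin{lemma}
    \label{lem:cut}
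    Under the assumptions of Theorem~\ref{thm:conv}, there is a constant $c$,
    depending only on $H$, with the following property. Let $0\leq m\leq K-1$,
    let $\mc{A}$ be a set of $m$ transmitters, and let
    $\mc{D},\mc{D}'\subseteq[N]$ be disjoint sets of sizes $K-m$ and $m$. Every
    scheme with error probability $\epsilon$ satisfies
    \begin{equation*}
        (K-m)F+\Ent(W_{\mc{D}'}\mid W_{\mc{D}},V_{\mc{A}})
        \leq(K-m)T\log(1+cP)+cT+K(1+\epsilon F).
    \end{equation*}
\end{lemma}

\begin{IEEEproof}
    Let the receivers in $\mc{L}\defeq[K-m]$ request the files in $\mc{D}$, and
    let the remaining receivers $\mc{L}'$ request those in $\mc{D}'$. By Fano's
    inequality, the left-hand side exceeds
    \begin{equation*}
        I(W_{\mc{D}};Y_{\mc{L}})
        +I(W_{\mc{D}'};Y_{\mc{L}}\mid W_{\mc{D}},V_{\mc{A}})
        +I(W_{\mc{D}'};Y_{\mc{L}'}\mid Y_{\mc{L}},W_{\mc{D}},V_{\mc{A}})
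    \end{equation*}
    by at most $K(1+\epsilon F)$. The first two terms sum to at most
    $I(W_{[N]};Y_{\mc{L}})$. By the power constraint, this is at most
    $(K-m)T\log(1+cP)$.

    The third term is zero if $m=0$. Otherwise, put
    $\Psi\defeq H_{\mc{L}',\mc{A}^c}(H_{\mc{L},\mc{A}^c})^{-1}$, where the
    subscripts select rows and columns. The inputs of the transmitters outside
    $\mc{A}$ cancel in $Y_{\mc{L}'}-\Psi Y_{\mc{L}}$. This difference therefore
    equals $\xi_{\mc{L}'}-\Psi\xi_{\mc{L}}$ plus a function of $V_{\mc{A}}$.
    Writing $\mathsf{h}$ for differential entropy, we conclude that the third
    term is at most
    \begin{equation*}
        \mathsf{h}(\xi_{\mc{L}'}-\Psi\xi_{\mc{L}})-\mathsf{h}(\xi_{\mc{L}'})
        =T\log\det(\mathrm{Id}+\Psi\Psi^{\dagger}).
    \end{equation*}
    This is at most $cT$ for a suitable $c$, since there are finitely many
    choices of $\mc{A}$.
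\end{IEEEproof}

Let $u_m$ be the average of
$\Ent(W_{\mc{D}'}\mid W_{\mc{D}},V_{\mc{A}})/((K-m)F)$ over all choices of
$\mc{A}$, $\mc{D}$, and $\mc{D}'$. In particular, $u_0=0$. By
Lemma~\ref{lem:cut},
\begin{equation*}
    1+u_m\leq\frac{T}{F}\bigl(\log(1+cP)+c\bigr)+K(1/F+\epsilon).
\end{equation*}
Let $F\to\infty$ and $\epsilon\to0$, and then let $P\to\infty$. If
$\max_mu_m\geq u$ for every placement in some class, it follows that the
reciprocal degrees of freedom of that class are at least $(1+u)/K$. It remains
to bound $\max_mu_m$ from below.

\subsection{Uncoded Placement}

Let $\alpha_s$ be the fraction of library bits stored at exactly $s$
transmitters. A bit that is stored nowhere forces $\epsilon\geq 1/2$, so we may
assume $\alpha_0=0$. The cache constraint gives $\sum_ss\alpha_s\leq K\mu$. The
entropy $\Ent(W_{\mc{D}'}\mid W_{\mc{D}},V_{\mc{A}})$ is the number of bits of
$W_{\mc{D}'}$ stored at no transmitter in $\mc{A}$. Hence, as
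in~\cite{girgis18},
\begin{equation}
    \label{eq:um}
    u_m=\frac{m}{K-m}\sum_{s=1}^K\alpha_s\frac{\binom{K-s}{m}}{\binom{K}{m}}
    =\frac{m}{K}\sum_{s=1}^K\alpha_s\frac{\binom{K-s}{m}}{\binom{K-1}{m}}.
\end{equation}

Choose $t\in[K-1]$ with $t\leq K\mu\leq t+1$, and put $\theta\defeq1/(t+1)$.
Averaging~\eqref{eq:um} over a binomially distributed $m$ gives
\begin{equation*}
    \max_mu_m\geq\sum_{m=0}^{K-1}\binom{K-1}{m}\theta^m(1-\theta)^{K-1-m}u_m
    =\sum_{s=1}^K\alpha_s\phi(s),
\end{equation*}
where
\begin{equation*}
    \phi(s)\defeq\theta(1-\theta)^{s-1}\,\frac{K-s}{K}.
\end{equation*}
On $[1,K]$, the function $\phi$ is a product of two nonnegative, nonincreasing,
convex functions, so it is itself nonincreasing and convex. Let $\lambda$ be
the affine function that agrees with $\phi$ at $t$ and $t+1$. Then $\lambda$ is
nonincreasing, and $\lambda(s)\leq\phi(s)$ for all $s\in[K]$. Therefore
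$\sum_s\alpha_s\phi(s)\geq\lambda(K\mu)$.

Substituting $\theta=1/(t+1)$ shows that
$\phi(s)=\bigl(t/(t+1)\bigr)^t\,p(s/K)$ for both $s=t$ and $s=t+1$. Since $p$
is linear between these corner points,
\begin{equation*}
    \max_mu_m\geq\lambda(K\mu)=\Bigl(\frac{t}{t+1}\Bigr)^tp(\mu)
    \geq\frac{p(\mu)}{e}.
\end{equation*}
This proves~\eqref{eq:conv_uncoded}.

\begin{remark}[\emph{Exact Optimality}]
    Equation~\eqref{eq:um} gives $u_1\geq(1-\mu)/(K-1)$, and it gives
    $u_{K-1}=(K-1)/K$ when $\mu=1/K$. Theorem~\ref{thm:ach} is thus exactly
    optimal under uncoded placement at $\mu=1/K$ and for $\mu\geq 1-1/K$, in
    agreement with~\cite{xu17,girgis17,sengupta17}.
\end{remark}

\subsection{Arbitrary Placement}

Let $m\geq1$, and fix $\mc{A}$ and $\mc{D}$. There are $N'\defeq N-K+m$ files
outside $\mc{D}$, and their joint entropy given $(W_{\mc{D}},V_{\mc{A}})$ is at
least $N'F-m\mu NF$. By Han's inequality~\cite[Section~17.6]{cover06}, the
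average of $\Ent(W_{\mc{D}'}\mid W_{\mc{D}},V_{\mc{A}})$ over all sets
$\mc{D}'$ of $m$ such files is at least $m/N'$ times this joint entropy. Since
$\mu N/N'\leq\mu'$, we obtain
\begin{equation*}
    u_m\geq\frac{m(1-m\mu')}{K-m}.
\end{equation*}

If $\mu'\geq1$, then~\eqref{eq:conv_coded} follows from $u_0=0$. Otherwise
$1/2<1/(2\mu')\leq K/2$, so some integer $m\in[K-1]$ is within $1/2$ of
$1/(2\mu')$. For this $m$,
\begin{equation*}
    m(1-m\mu')=\frac{1}{4\mu'}-\mu'\Bigl(m-\frac{1}{2\mu'}\Bigr)^2
    \geq\frac{1-\mu'^2}{4\mu'}\geq\frac{1-\mu'}{4\mu'}.
\end{equation*}
Hence $u_m\geq(1-\mu')/(4K\mu')$. This proves~\eqref{eq:conv_coded} and
completes the proof of Theorem~\ref{thm:conv}. \hfill\IEEEQED

\section{Conclusions and Discussion}
\label{sec:discussion}

We have extended the tradeoff of~\cite{mn18} from three users to any number of
users, with the same placement. Under uncoded placement, the interference
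penalty with $t$ copies of each bit lies between $(1/t-1/K)/e$ and $1/t-1/K$.
In a large network, on the order of $1/\epsilon$ copies are thus necessary and
sufficient to come within a fraction $\epsilon$ of the degrees of freedom of
full cooperation. This number does not grow with the network.

Several questions remain open. We have not determined the exact tradeoff. The
smallest corner point at which the bounds for uncoded placement differ is $K=4$
and $t=2$, where the penalty lies between $1/6$ and $1/4$. For $K_t\neq K_r$,
we do not claim that the second term in Theorem~\ref{thm:rect} has the optimal
order. Finally, as in~\cite{mn18}, the scheme needs exact channel knowledge and
approaches its degrees of freedom only at extremely high signal-to-noise ratio.
How much of the gain survives at moderate power is not addressed here.

\appendices

\section{Proof of Theorem~\ref{thm:rect}}

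Lemmas~\ref{lem:poly} and~\ref{lem:diff} were proved for all $K_t$ and $K_r$,
so it suffices to construct polynomial schemes. Set
$a\defeq\binom{\kappa-1}{t-1}$ and $b\defeq\binom{\kappa-1}{t}$, so that
$b/a=(\kappa-t)/t$.

\emph{More transmitters than receivers.} Let $K_t\geq K_r=\kappa$. Assign to
each leader $\ell\in[K_t]$ the team
$\mc{T}_\ell\defeq\{\ell,\ell+1,\dots,\ell+\kappa-1\}$, with indices taken
modulo $K_t$. The parts of a file are the pairs $(\mc{S},\ell)$ with
$\ell\in\mc{S}\subseteq\mc{T}_\ell$ and $\abs{\mc{S}}=t$, and part
$(\mc{S},\ell)$ is stored at $\mc{S}$. There are $B=K_ta$ parts. By cyclic
symmetry, each transmitter stores a fraction $\mu=t/K_t$ of them.

For each $\ell$, define $f_\ell$, $x_k^\ell$, and $\Phi_{i\ell}$ as in
Section~\ref{sec:scheme}, using the square submatrix of $(z_{jk})$ with columns
$\mc{T}_\ell$. Set $x_k^\ell\defeq0$ for $k\notin\mc{T}_\ell$.
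Identity~\eqref{eq:decode} involves only one leader at a time, so it continues
to hold with $\Delta$ the determinant of that submatrix. Lemma~\ref{lem:diff}
gives a polynomial scheme with $U=K_ta+b$ slots, and
\begin{equation*}
    \frac{U}{K_rB}=\frac{1}{K_r}+\frac{\kappa-t}{tK_tK_r}.
\end{equation*}

\emph{More receivers than transmitters.} Let $K_r>K_t=\kappa$. Split each file
into $K_r$ segments of $K_ta$ parts each. Of these segments, $K_t$ are
\emph{shared} and are placed as in Section~\ref{sec:scheme}. The other
$K_r-K_t$ are \emph{private}: each transmitter stores $a$ of their parts, and
no part is stored twice. The normalized cache size is
\begin{equation*}
    \mu=\frac{1}{K_r}\Bigl(K_t\cdot\frac{t}{K_t}+(K_r-K_t)\frac{1}{K_t}\Bigr)
    =\frac{1}{K_t}+\frac{t-1}{K_r}.
\end{equation*}

Delivery has $K_r$ stages, one for each set $\mc{L}$ of $K_t$ cyclically
consecutive receivers. In a stage, each receiver in $\mc{L}$ gets a new shared
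segment and each other receiver gets a new private segment. Every receiver
belongs to $\mc{L}$ in exactly $K_t$ stages, so all segments are delivered.

Consider one stage. Define $f_\ell$ and $x_k^\ell$ as in
Section~\ref{sec:scheme} for the receivers in $\mc{L}$, using the square
submatrix of $(z_{jk})$ with rows $\mc{L}$. For $i\notin\mc{L}$, let
$\tilde{w}_i^\ell\in\mc{R}^a$ collect the message polynomials of this stage
that are wanted by receiver $i$ and stored at transmitter $\ell$.
By~\eqref{eq:x}, transmitter $\ell$ can compute $x_k^\ell$ for every $k$. It
appends to its summary the vectors
\begin{equation*}
    \rho_i^\ell\defeq\tilde{w}_i^\ell-\sum_kz_{ik}x_k^\ell\in\mc{R}^a,
    \qquad i\notin\mc{L}.
\end{equation*}
For $i\in\mc{L}$, the matrix $\Phi_{i\ell}$ acts on $f_\ell$ as before and
ignores the appended vectors, so that~\eqref{eq:decode} holds. For
$i\notin\mc{L}$, it places $\rho_i^\ell$ in block $\ell$ and ignores the rest
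of the summary, so that block $\ell$ of~\eqref{eq:diff} equals
$\tilde{w}_i^\ell$. Every receiver thus recovers its segment.

Each summary has length $b+(K_r-K_t)a$. A stage therefore uses $K_ra+b$ slots
and delivers $K_ta$ parts to each receiver. Over all stages,
\begin{equation*}
    \frac{U}{K_rB}=\frac{K_ra+b}{K_rK_ta}
    =\frac{1}{K_t}+\frac{\kappa-t}{tK_tK_r}.
\end{equation*}
In both cases, Lemma~\ref{lem:poly} completes the proof. \hfill\IEEEQED

\end{document}
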